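\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{On the finiteness problem for ball-like self-affine tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an expanding $n\times n$ integer matrix and let $\D$ be a complete residue system of $\Z^n/M\Z^n$. The equation $MT=T+\D$ defines a \emph{self-affine tile} $T$ made of $|\det M|$ pieces. Bandt and Gelbrich showed in 1994 that, up to affine maps, the plane has only finitely many self-affine lattice tiles that are homeomorphic to a disk and have a given number of pieces. We prove that this finiteness theorem fails in every dimension $n\ge 3$, even for self-similar tiles. The single matrix $M=5I_n$ admits infinitely many affinely inequivalent lattice tiles that are tame balls, and the number of their neighbors is unbounded. In $\R^3$ the same happens with $45$ pieces. Moreover, the matrix $5I_3$ admits tiles that are handlebodies of arbitrarily large genus. All digit sets are given explicitly.
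\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context of the paper}
This paper asks how many self-affine tiles with a given number of pieces can be homeomorphic to a ball.

Let $M\in\Z^{n\times n}$ be \emph{expanding}, which means that all its eigenvalues lie outside the closed unit disk. By a \emph{digit set} for $M$ we mean a complete residue system $\D$ of $\Z^n/M\Z^n$. According to Hutchinson~\cite{Hu}, the equation
\begin{equation}\label{eq:set}
MT=T+\D
\end{equation}
has exactly one nonempty compact solution, namely
\begin{equation}\label{eq:series}
T=T(M,\D)=\Big\{\sum_{\nu\ge1}M^{-\nu}d_\nu\;:\;d_\nu\in\D\Big\}.
\end{equation}
This set has interior points (Bandt~\cite{Ba91}) and tiles $\R^n$ by a lattice (Lagarias and Wang~\cite{LW}). If the translates $T+\alpha$, $\alpha\in\Z^n$, form a tiling, we call $T$ a \emph{self-affine $\Z^n$-tile}. Equation \eqref{eq:set} cuts it into $|\det M|$ pieces.

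Each digit can be moved within its residue class, so there are infinitely many digit sets for a fixed matrix. In the plane, very few of them lead to a simple topology. Bandt and Gelbrich~\cite{BG} proved that for each $k$ there are, up to affine equivalence, only finitely many self-affine $\Z^2$-tiles with $k$ pieces that are homeomorphic to a disk. Such a tile has six or eight neighbors in its tiling, and Bandt and Wang~\cite{BW} turned this fact into a criterion for disk-likeness.

In higher dimensions, Gelbrich~\cite{Ge} showed that there are only finitely many types of tiles with two pieces in each $\R^n$, and he raised the question which of them are balls. The seven types in $\R^3$ were analyzed by Bandt~\cite{Ba10}. Conner and Thuswaldner~\cite{CT} gave methods for recognizing self-affine $3$-manifolds, used them on individual tiles, and realized every handlebody as a self-affine tile. Families of tiles with spherical boundary and $14$ neighbors appear in Thuswaldner and Zhang~\cite{TZ}. Closest to our construction are the tiles of Kamae, Luo, and Tan~\cite{KLT} and of Deng, Liu, and Ngai~\cite{DLN18,DLN22}. They arise from a cube by shifting columns of digits against each other, and they are balls if the shifts are small enough. To our knowledge, it has remained open whether the finiteness theorem of Bandt and Gelbrich extends to any dimension $n\ge3$.

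\subsection{Description of the main results}
We show that it extends to none of them. Our tiles are also obtained by shifting columns, but they are balls for arbitrarily large shifts.

A set $T\subset\R^n$ is a \emph{tame ball} if some homeomorphism of $\R^n$ maps it onto the closed unit ball. Two sets are \emph{affinely equivalent} if an affine bijection maps one onto the other. A \emph{face neighbor} of a self-affine $\Z^n$-tile $T$ is a vector $\alpha\in\Z^n\setminus\{0\}$ such that $T\cap(T+\alpha)$ contains an $(n-1)$-dimensional box. We write $I_n$ for the identity matrix, and $B_d$ for the matrix of the map $(x_1,\dots,x_d)\mapsto(2x_d,x_1,\dots,x_{d-1})$.

\begin{theo}\label{thm:balls}
Let $n\ge3$ and let $M$ be one of the $n\times n$ matrices
\[
5I_n,\qquad \diag(3,3,5)\quad(n=3),\qquad \diag(3,3,5)\oplus B_{n-3}\quad(n\ge4).
\]
Then there is a sequence of digit sets for $M$ whose tiles $X_1,X_2,\dots$ have the following properties.
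\begin{itemize}
\item[(1)] Each $X_K$ is a self-affine $\Z^n$-tile and a tame ball.
\item[(2)] No two of the tiles $X_K$ are affinely equivalent.
\item[(3)] The tile $X_K$ has at least $4\cdot3^K$ face neighbors.
\end{itemize}
\end{theo}

\begin{remark}
The tiles for $M=5I_n$ are self-similar. The other two matrices give $45$ pieces in $\R^3$ and $90$ pieces in $\R^n$ for every $n\ge4$. In view of \cite{BG}, the number of affine types of ball-like self-affine $\Z^n$-tiles is finite for each number of pieces if and only if $n\le2$.
\end{remark}

\begin{remark}
By (3), the number of neighbors of a ball-like tile in $\R^n$, $n\ge3$, cannot be bounded in terms of the matrix. In the plane the bound is eight for all matrices.
\end{remark}

Every genus occurs for self-affine handlebodies if the matrix may be chosen freely~\cite{CT}. Our second result says that a single matrix already produces infinitely many of them.

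\begin{theo}\label{thm:genus}
Let $M=5I_3$ or $M=\diag(3,3,5)$. For each $g$ there is a digit set $\D$ such that $T(M,\D)$ is a self-affine $\Z^3$-tile and a tamely embedded handlebody of genus at least $g$.
\end{theo}

The idea of the proofs is as follows. Our tiles consist of vertical unit segments standing over a square. The height of these segments is a self-affine function that jumps across a dense family of grid lines, and the tile tears apart wherever a jump exceeds $1$. If the height is multiplied by a large number, the tears cut the square into a fine maze. We choose the digits so that this maze has the shape of a tree on every scale, and so that two of the four segments over each grid point coincide. The first property gives a contractible interior. The second one lets us apply classical theorems of Wilder~\cite{Wi30,Wi49} and Bing~\cite{Bi} to the boundary. Bing's criterion was used for self-affine tiles before in~\cite{CT}.

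We do not know the least number of pieces for which finiteness fails in $\R^3$. By \cite{Ge} and Theorem~\ref{thm:balls} it lies between $3$ and $45$.

\subsection{Outline of the paper}
Section~\ref{sec:tiles} introduces the tiles and computes the jumps of their height function. In Section~\ref{sec:top} we determine the local structure of a tile and reduce its topology to that of an open subset of the plane. Section~\ref{sec:proofs} describes this planar set for two sequences of parameters and derives Theorems~\ref{thm:balls} and~\ref{thm:genus}.

\section{Tiles made of vertical segments}\label{sec:tiles}

The construction starts from one of two small integer tables, which are presented in Section~\ref{sec:tables}. Each table gives a one-parameter family of tiles, defined in Section~\ref{sec:family}. In Section~\ref{sec:jumps} we compare the segments that stand over the same point.

\subsection{Two tables}\label{sec:tables}
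Throughout, $m\in\{3,5\}$ is fixed, $r=(m-1)/2$, and $E=\{-r,\dots,r\}$. Let $G:E^2\to\Z$ be the function shown in Figure~\ref{fig:tables}. The first argument of $G(i,j)$ increases from left to right, and the second one from bottom to top.

\begin{figure}[ht]
\[
\begin{array}{ccccc}
-2&\to&-1&&2\\
&&\downarrow&&\uparrow\\
1&\leftarrow&0&\to&1\\
\downarrow&&\uparrow&&\\
2&&-1&\leftarrow&-2
\end{array}
\qquad\qquad\qquad
\begin{array}{ccccccccc}
-2&\to&-1&\to&0&\leftarrow&-1&&2\\
&&&&&&\uparrow&&\uparrow\\
1&\to&2&\to&3&&-2&&1\\
\uparrow&&&&&&\downarrow&&\uparrow\\
0&\leftarrow&-1&\to&0&\leftarrow&-1&\to&0\\
\downarrow&&\uparrow&&&&&&\downarrow\\
1&&-2&&3&\leftarrow&2&\leftarrow&1\\
\downarrow&&\downarrow&&&&&&\\
2&&-1&\to&0&\leftarrow&-1&\leftarrow&-2
\end{array}
\]
\caption{The table $G$ for $m=3$ (left) and $m=5$ (right). Arrows join adjacent entries that differ by $1$, and they point to the larger entry.}\label{fig:tables}
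\end{figure}

The \emph{step} of the horizontal pair $(i,j),(i+1,j)$ is $G(i+1,j)-G(i,j)$. The step of the vertical pair $(i,j),(i,j+1)$ is $G(i,j+1)-G(i,j)$. Define $\rho:E\to\Z$ by $\rho(r)=4$, $\rho(-r)=-4$, and $\rho(j)=0$ otherwise.

\begin{lem}\label{lem:table}
The table $G$ has the following properties.
\begin{itemize}
\item[(G1)] For each $j\in E$ we have $G(r,j)-G(-r,j)=G(j,r)-G(j,-r)=\rho(j)$.
\item[(G2)] All steps lie in $\{\pm1,\pm3,\pm5\}$. The pairs with step $\pm1$ are the edges of a tree with vertex set $E^2$.
\item[(G3)] In each $2\times2$ block, the bottom pair or the left pair has step $1$, or the top pair or the right pair has step $-1$.
\item[(G4)] For each $j\in E\setminus\{r\}$, the pair $(r,j),(r,j+1)$ has step $1$ or the pair $(-r,j),(-r,j+1)$ has step $-1$. The same holds with the two coordinates interchanged.
\end{itemize}
\end{lem}

\begin{proof}
All of this can be read off Figure~\ref{fig:tables}. For (G2), observe that there are $m^2-1$ arrows and that they connect all entries. Property (G3) says that each block contains an arrow which starts at its lower left or its upper right entry. Property (G4) says that between any two consecutive rows there is an upward arrow in the last column or a downward arrow in the first column. Likewise, between any two consecutive columns there is a rightward arrow in the top row or a leftward arrow in the bottom row.
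\end{proof}

\subsection{A family of tiles}\label{sec:family}
For an integer $t\ge1$ set
\[
M=\diag(m,m,5),\qquad
\D_t=\big\{(i,j,l+tG(i,j))\;:\;i,j\in E,\ 0\le l\le4\big\},\qquad T_t=T(M,\D_t).
\]
Clearly $\D_t$ is a digit set for $M$. An \emph{address} is a pair $\omega=((i_\nu)_{\nu\ge1},(j_\nu)_{\nu\ge1})$ of sequences in $E$. Its \emph{base point} and its \emph{height} are
\[
\pi(\omega)=\Big(\sum_{\nu\ge1}i_\nu m^{-\nu},\ \sum_{\nu\ge1}j_\nu m^{-\nu}\Big),
\qquad
f(\omega)=t\sum_{\nu\ge1}G(i_\nu,j_\nu)5^{-\nu}.
\]
The base points fill the square $Q=[-\frac12,\frac12]^2$. Since the sums $\sum l_\nu5^{-\nu}$ with $0\le l_\nu\le4$ fill $[0,1]$, equation \eqref{eq:series} becomes
\begin{equation}\label{eq:columns}
T_t=\bigcup_{\omega}\ \{\pi(\omega)\}\times[f(\omega),f(\omega)+1].
\end{equation}

\begin{lem}\label{lem:tiling}
The set $T_t$ is a self-affine $\Z^3$-tile of volume $1$.
\end{lem}

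\begin{proof}
Almost every point of $Q$ has exactly one address. By \eqref{eq:columns}, the fiber of $T_t$ over such a point is a unit interval. Hence $T_t$ has volume $1$, and its $\Z^3$-translates cover almost every point of $\R^3$ exactly once. Their union is closed, so it equals $\R^3$.
\end{proof}

If we fix the first $k$ digits of both sequences of an address, the base points fill a closed square of side length $m^{-k}$. We call it a \emph{square of level $k$}. An \emph{edge of level $k$} is a common side of two squares of level $k$ that lie in the same square of level $k-1$. The last digits of these two squares form a pair in the table $G$, and the step of this pair is called the \emph{step of the edge}.

\subsection{Jumps}\label{sec:jumps}
A number in $[-\frac12,\frac12]$ has one or two expansions in base $m$ with digits in $E$. If it has two, they are of the form
\begin{equation}\label{eq:two}
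(i_1,\dots,i_{k-1},\,i,\,r,r,\dots)\qquad\text{and}\qquad(i_1,\dots,i_{k-1},\,i+1,\,-r,-r,\dots),
\end{equation}
and we say that they \emph{branch at level $k$}. Thus a point $p\in Q$ has one, two, or four addresses. Two addresses $\omega,\omega'$ of $p$ are \emph{adjacent} if they differ in exactly one of their two sequences. In this case $|f(\omega')-f(\omega)|$ is called a \emph{jump at $p$}, and its \emph{level} is the level at which these sequences branch.

\begin{lem}\label{lem:jump}
Suppose that two adjacent addresses have the first sequences \eqref{eq:two} and the common second sequence $(j_\nu)$. Let $c=G(i+1,j_k)-G(i,j_k)$ and let $\varepsilon\in\{\pm1\}$ be the sign of $c$. Then their jump equals
\begin{equation}\label{eq:jump}
J=t\,5^{-k}\Big(|c|-1+\sum_{\nu\ge1}e_\nu5^{-\nu}\Big),\qquad\text{where}\quad
e_\nu=\begin{cases}0,&\text{if }j_{k+\nu}=\varepsilon r,\\ 8,&\text{if }j_{k+\nu}=-\varepsilon r,\\ 4,&\text{otherwise.}\end{cases}
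\end{equation}
The same holds with the roles of the two sequences interchanged.
\end{lem}

\begin{proof}
By (G1), the difference of the heights is $t5^{-k}\big(c-\sum_{\nu\ge1}\rho(j_{k+\nu})5^{-\nu}\big)$. Multiply by $\varepsilon$, and use $\sum_{\nu\ge1}4\cdot5^{-\nu}=1$ and $e_\nu=4-\varepsilon\rho(j_{k+\nu})$. The resulting expression \eqref{eq:jump} is nonnegative, so it is the jump.
\end{proof}

The sum in \eqref{eq:jump} lies in $[0,2]$. Moreover, $J=0$ holds if $c=1$ and $j_\nu=r$ for all $\nu>k$, and also if $c=-1$ and $j_\nu=-r$ for all $\nu>k$. This explains the conditions (G3) and (G4).

\begin{lem}\label{lem:tie}
If $p\in Q$ has four addresses, then two adjacent ones have the same height. Consequently, for every $p\in Q$, the distance between the heights of two distinct addresses of $p$ is a jump at $p$.
\end{lem}

\begin{proof}
Let the expansions of the two coordinates of $p$ branch at the levels $k$ and $k'$.

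If $k=k'$, the $k$-th digits of the four addresses form a $2\times2$ block of $G$. For the bottom pair and for the left pair, the common sequence continues with $r,r,\dots$ after position $k$. For the top pair and for the right pair, it continues with $-r,-r,\dots$. By (G3), one of the four jumps vanishes.

If $k<k'$, consider the two jumps of level $k'$. For one of them $i_\nu=r$ for all $\nu\ge k'$, and its step belongs to a pair $(r,j),(r,j+1)$. For the other one $i_\nu=-r$ for all $\nu\ge k'$, and its step belongs to the pair $(-r,j),(-r,j+1)$. By (G4), one of these jumps vanishes. The case $k>k'$ is symmetric.

For the last assertion we only have to consider two nonadjacent addresses among four. One of them belongs to the pair of equal height. Replacing it by its partner gives two adjacent addresses with the same heights as before.
\end{proof}

\begin{definition}
We call $t$ \emph{regular} if no jump equals $1$. We denote by $P_t$ the set of all interior points of $Q$ at which every jump is less than $1$.
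\end{definition}

\section{From the tile to a planar set}\label{sec:top}

In this section $t$ is regular. We write $T=T_t$, and we let $U$ be the interior of $T$ and $V=\R^3\setminus T$. In Section~\ref{sec:local} we show that $U$ and $V$ are locally contractible at every point of $\partial T$. In Section~\ref{sec:global} we conclude that $P_t$ governs the topology of $T$.

\subsection{The local structure}\label{sec:local}
The next lemma rests on Lemma~\ref{lem:tie}. Without equal heights, two parts of $T$ could touch along a vertical segment like two black squares of a chessboard.

\begin{lem}\label{lem:local}
Let $p\in\R^2$ and $z\in\R$.
\begin{itemize}
\item[(1)] We have $(p,z)\in U$ if and only if $p$ is an interior point of $Q$ and $f(\omega)<z<f(\omega)+1$ for every address $\omega$ of $p$.
\item[(2)] If $(p,z)\in\partial T$, then $(p,z)$ has arbitrarily small open neighborhoods $N$ such that $N\cap U$ and $N\cap V$ are nonempty and contractible.
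\end{itemize}
\end{lem}

\begin{proof}
The horizontal and the vertical line through $p$ divide the plane into four closed quadrants $R_1,\dots,R_4$. Call $R_a$ \emph{inner} if $Q$ contains a neighborhood of $p$ in $R_a$, and \emph{outer} otherwise. For an inner quadrant there is a unique address $\omega_a$ of $p$ all of whose squares contain a neighborhood of $p$ in $R_a$. Every address of $p$ arises in this way. Put $f_a=f(\omega_a)$.

We claim that
\begin{equation}\label{eq:pair}
\text{some two adjacent quadrants are both outer, or are both inner with the same }f_a.
\end{equation}
If $p$ is not an interior point of $Q$, two adjacent quadrants are outer. If $p$ is an interior point with at most two addresses, two adjacent quadrants have the same address. The remaining case is Lemma~\ref{lem:tie}.

By Lemma~\ref{lem:tie} and the regularity of $t$, no two of the numbers $f_a$ differ by $1$. Hence $z$ cannot be of the form $f_a$ and of the form $f_b+1$ at the same time. The two cases are interchanged by reversing the vertical direction, so we may assume that $z\ne f_a+1$ for all $a$. We give each quadrant a type. An inner quadrant $R_a$ is \emph{full} if $f_a<z<f_a+1$, and \emph{half-full} if $f_a=z$. All other quadrants are \emph{empty}.

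Let $\eta>0$ be so small that those of the numbers $f_a$ and $f_a+1$ which differ from $z$ have distance greater than $3\eta$ from $z$. Choose $k$ such that addresses with the same first $k$ digits have heights at distance less than $\eta$. Let $W$ be an open axis-parallel square centered at $p$. We take it so small that every square of level $k$ which meets $W$ intersects it in a union of sets $W\cap R_a$. Then \eqref{eq:columns} shows that $T\cap(W\times\R)$ is the union of sets $S_a$, one for each inner quadrant, of the following kind. The set $S_a$ projects onto $W\cap R_a$, and it is a union of vertical unit segments whose lower endpoints have heights in $(f_a-\eta,f_a+\eta)$.

Put $N=W\times(z-2\eta,z+2\eta)$. A full quadrant contributes the whole of $(W\cap R_a)\times(z-2\eta,z+2\eta)$ to $T\cap N$, and an empty quadrant contributes nothing. A half-full quadrant contributes segments that start at heights in $(z-\eta,z+\eta)$ and extend to the top of $N$. Therefore a point of $N\cap U$ stays in $U$ when it moves upward in $N$, and a point of $N\cap V$ stays in $V$ when it moves downward in $N$. Above height $z+\eta$ and below height $z-\eta$, the horizontal sections of $T\cap N$ do not depend on the height. Thus vertical motion gives homotopy equivalences
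\begin{align*}
N\cap U&\simeq W\cap\operatorname{int}\bigcup\{R_a:R_a\text{ is not empty}\},\\
N\cap V&\simeq W\cap\operatorname{int}\bigcup\{R_a:R_a\text{ is not full}\}.
\end{align*}

The sets $N$ form a neighborhood basis at $(p,z)$. So $(p,z)\in U$ holds exactly if all four quadrants are full, which is (1). If $(p,z)\in\partial T$, then neither all quadrants are full nor all are empty, and both unions are nonempty. By \eqref{eq:pair}, two adjacent quadrants have the same type. Hence neither union consists of exactly two opposite quadrants. For every other nonempty union of quadrants, the part of its interior lying in $W$ is contractible. This proves (2).
\end{proof}

\subsection{The global structure}\label{sec:global}
An open set $O\subset\mathbb{S}^3=\R^3\cup\{\infty\}$ is \emph{$k$-ULC} if for each $\epsilon>0$ there is $\delta>0$ such that every map $\mathbb{S}^k\to O$ with image of diameter less than $\delta$ is null-homotopic in a subset of $O$ of diameter less than $\epsilon$. For $k=0$ this is uniform local connectedness. We use the following two classical results.

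\begin{prop}\label{prop:WB}
Let $\Sigma\subset\R^3$ be compact. Assume that $\mathbb{S}^3\setminus\Sigma$ has exactly two components and that $\Sigma$ is the boundary of each of them.
\begin{itemize}
\item[(1)] \textup{(Wilder \cite[Chapters IX and X]{Wi49}; see also \cite{Wi30})} If both components are $0$-ULC, then $\Sigma$ is a closed connected $2$-manifold.
\item[(2)] \textup{(Bing \cite{Bi})} If $\Sigma$ is a closed $2$-manifold and both components are $1$-ULC, then some homeomorphism of $\R^3$ maps $\Sigma$ onto a polyhedron.
\end{itemize}
\end{prop}

\begin{prop}\label{prop:reduce}
Let $t$ be regular. Then $P_t$ is open. If $P_t$ is connected, then $T_t$ is a tamely embedded handlebody whose genus is the first Betti number of $P_t$. If $P_t$ is contractible, then $T_t$ is a tame ball.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:local}~(1), the fiber of $U$ over an interior point $p$ of $Q$ is an open interval. It is nonempty exactly if the heights of the addresses of $p$ are at mutual distance less than $1$. By Lemma~\ref{lem:tie} this means $p\in P_t$. So $U$ projects onto $P_t$, and $P_t$ is open. As $U$ is open and its fibers are convex, a partition of unity yields a continuous section of this projection. Moving along the fibers, we see that $U$ is homotopy equivalent to $P_t$. From now on we assume that $P_t$, and hence $U$, is connected.

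The set $V$ is connected as well. Indeed, a small motion within $V$ takes any of its points to a vertical line that meets $T$ in at most one segment. Along this line the point can escape upward or downward from a large ball containing $T$.

By Lemma~\ref{lem:local}~(2), $\partial T$ is the boundary of both $U$ and $V\cup\{\infty\}$. The same lemma shows that each point in the closure of one of these sets has arbitrarily small neighborhoods which meet this set in a contractible set. A Lebesgue number argument now shows that both sets are $0$-ULC and $1$-ULC. By Proposition~\ref{prop:WB}, we may assume after a homeomorphism of $\R^3$ that $T$ is a compact polyhedral $3$-manifold with connected boundary. It is homotopy equivalent to its interior $U$, and hence to the planar domain $P_t$. Thus its fundamental group is free, and its rank $g$ is the first Betti number of $P_t$.

The surface $\partial T$ has genus $g$. If $g=0$, then $T$ is a tame ball by Alexander's theorem on polyhedral $2$-spheres (see \cite[Section~17]{Mo}). Let $g>0$. Every polyhedral $2$-sphere in $U$ bounds a ball in $\R^3$, and this ball misses $V$ because $V$ is connected and unbounded. So $T$ is irreducible. A compact orientable irreducible $3$-manifold with nonempty boundary and nontrivial free fundamental group is a handlebody \cite[Theorem~5.2]{He}.
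\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

It remains to find parameters $t$ for which $P_t$ can be determined. This is done in Section~\ref{sec:maze}. Theorems~\ref{thm:balls} and~\ref{thm:genus} are then proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\subsection{Two sequences of parameters}\label{sec:maze}
Fix $K\ge1$. We consider $t=4\cdot5^{K-1}$ and $t=2\cdot5^{K-1}$. In the following lemma, $J$ is a jump of level $k$, and $c$ and $e_\nu$ are as in \eqref{eq:jump}.

\begin{lem}\label{lem:size}
Both values of $t$ are regular, and all jumps of level $k>K$ are less than $1$. For a jump of level $k\le K$ put $s=K-k$. Then the following holds.
\begin{itemize}
\item[(1)] For $t=4\cdot5^{K-1}$ we have $J<1$ if and only if $|c|=1$, $e_1=\dots=e_s=0$, and $e_{s+1}\ne8$.
\item[(2)] For $t=2\cdot5^{K-1}$ we have $J<1$ if and only if either $|c|=1$ and $e_1=\dots=e_s=0$, or $|c|=3$, $s=0$, and $e_1=0$.
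\end{itemize}
\end{lem}

\begin{proof}
The bracket in \eqref{eq:jump} is at most $6$. So for $k>K$ we get $J\le\frac4{25}\cdot6<1$. For $k\le K$ write $J=\tau v$, where $\tau=t5^{-K}\in\{\frac45,\frac25\}$ and
\[
v=5^s\Big(|c|-1+\sum_{\nu\ge1}e_\nu5^{-\nu}\Big).
\]
We have $v\ge4$, and hence $J>1$, in each of the following situations: $|c|=5$; $|c|=3$ and $s\ge1$; $e_\nu\neq0$ for some $\nu\le s$. In all remaining cases we have
\[
v=|c|-1+\frac{e_{s+1}}5+\theta\qquad\text{with}\qquad0\le\theta\le\frac25 .
\]
If $\tau=\frac45$, we must compare $v$ with $\frac54$. We find $v\le\frac65$ if $|c|=1$ and $e_{s+1}\ne8$, and $v\ge\frac85$ otherwise. If $\tau=\frac25$, we must compare $v$ with $\frac52$. We find $v\le\frac{12}5$ if $|c|=1$ or $e_{s+1}=0$, and $v\ge\frac{14}5$ otherwise. In particular, $J=1$ never occurs.
\end{proof}

Call the squares of level $K$ \emph{rooms}, and call a common side of two rooms, without its endpoints, a \emph{wall}. All jumps at an interior point of a room have level greater than $K$. So the interior of each room lies in $P_t$, for both values of $t$.

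Each wall lies in exactly one edge, and this edge has some level $k\le K$. Suppose that the wall is vertical, the horizontal case being symmetric. At a point $(x,y)$ of the wall, the expansions of $x$ branch at level $k$, while the digits $j_1,\dots,j_K$ of $y$ are determined by the wall. Thus $(x,y)\in P_t$ holds if and only if the jump \eqref{eq:jump} is less than $1$ for each expansion of $y$. Here $c$ is the step of the edge. The condition $e_1=\dots=e_s=0$ says that $j_{k+1}=\dots=j_K=\varepsilon r$. It singles out one wall of the edge, namely the wall at its upper end if $\varepsilon=1$ and the wall at its lower end if $\varepsilon=-1$.

\begin{prop}\label{prop:tree}
For $t=4\cdot5^{K-1}$ the set $P_t$ is contractible.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:size}~(1), a wall meets $P_t$ if and only if it is the distinguished wall of an edge with step $\pm1$. In this case $P_t$ contains exactly those points of the wall for which no expansion has $j_{K+1}=-\varepsilon r$. They form an open interval, which we call a \emph{door}. Therefore each edge of level $k\le K$ contains exactly one door if its step is $\pm1$, and no door otherwise.

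Let $\Gamma$ be the graph whose vertices are the rooms and whose edges are the doors. We claim that the rooms contained in a square of level $k$ induce a tree in $\Gamma$, for each $k\in\{0,\dots,K\}$. This is trivial for $k=K$. Suppose that it holds for some $k\ge1$. A square of level $k-1$ consists of $m^2$ squares of level $k$, and each of them induces a tree. Two of these trees are joined by exactly one door if their squares share an edge with step $\pm1$, and they are not joined otherwise. By (G2), the result is again a tree. This proves the claim, and for $k=0$ we obtain that $\Gamma$ is a tree.

No corner of a room belongs to $P_t$. Otherwise, since $P_t$ is open, the four walls ending at this corner would all contain doors, and $\Gamma$ would have a cycle. Hence $P_t$ consists of the interiors of the rooms and the doors. It is therefore homotopy equivalent to $\Gamma$.
\end{proof}

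\begin{prop}\label{prop:loops}
For $t=2\cdot5^{K-1}$ the set $P_t$ is connected, and its first Betti number is at least $m^{2K-2}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:size}~(2), each edge of level $k\le K$ with step $\pm1$ contains a wall that lies in $P_t$. The induction in the previous proof shows that the interiors of all rooms lie in one component of $P_t$. Their union is dense in the open set $P_t$, so $P_t$ is connected.

Fix a square of level $K-1$ and consider the $2\times2$ block of rooms in its upper right corner. In both tables, the four steps of this block have modulus at most $3$, and the top pair has step $3$. By Lemma~\ref{lem:size}~(2), each of the four walls between these rooms meets $P_t$. So there is a loop in $P_t$ that stays in the block and winds once around its center. At the center, the top pair has the jump \eqref{eq:jump} with $k=K$, $c=3$, and $e_\nu=8$ for all $\nu$. This jump equals $\frac85$, and the center does not belong to $P_t$.

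We obtain one loop for each of the $m^{2K-2}$ squares of level $K-1$. Each loop has winding number $1$ around its own center and $0$ around the other centers. Thus the loops are linearly independent in $H_1(P_t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:balls}}\label{sec:proof1}
First let $n=3$. The matrices $\diag(3,3,5)$ and $5I_3$ correspond to $m=3$ and $m=5$. We set
\[
X_K=T_t\qquad\text{with}\qquad t=4\cdot5^{K-1}.
\]
Assertion (1) follows from Lemmas~\ref{lem:tiling} and~\ref{lem:size} together with Propositions~\ref{prop:reduce} and~\ref{prop:tree}.

To prove (2) we use the affine invariant $\kappa(X)=\vol(\conv X)/\vol(X)$. The corner entries of $G$ show that $X_K$ contains the four points $(\pm\frac12,\pm\frac12,\frac t2)$ and $(\pm\frac12,\mp\frac12,-\frac t2)$. They span a tetrahedron of volume $t/3$. Since $-2\le G\le3$, we also have $X_K\subset Q\times[-\frac t2,\frac{3t}4+1]$. As $X_K$ has volume $1$ and $t\ge4$, we obtain
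\[
\frac t3\le\kappa(X_K)\le\frac{5t}4+1<\frac{5t}3\le\kappa(X_{K+1}).
\]
So $\kappa(X_K)$ is strictly increasing in $K$, which gives (2).

For (3), let $w=(w_1,\dots,w_K)\in\{-1,0,1\}^K$, and let $y$ be the number with the unique expansion $(rw_1,\dots,rw_K,0,0,\dots)$. Each of the points $(\pm\frac12,y)$ has a single address. Denote their heights by $f_\pm$. By (G1),
\[
h_w:=f_+-f_-=t\sum_{\nu=1}^K4w_\nu5^{-\nu}=\frac{16}5\sum_{\nu=1}^Kw_\nu5^{K-\nu}.
\]
The last sum takes distinct integer values for distinct $w$. Hence the $3^K$ integers $z_w=\lfloor h_w\rfloor$ are distinct. Over the point $(\frac12,y)$, the tile $X_K$ contains the interval $[f_+,f_++1]$, and $X_K+(1,0,z_w)$ contains the interval $[f_-+z_w,f_-+z_w+1]$. These intervals overlap in an interval of positive length. If $y'$ is close to $y$, every expansion of $y'$ shares a long initial block with that of $y$, so the heights over $(\pm\frac12,y')$ are close to $f_\pm$. Therefore the intersection of the two tiles contains a rectangle, and $\pm(1,0,z_w)$ are face neighbors. Interchanging the first two coordinates, we find in the same way that $\pm(0,1,z_w)$ are face neighbors. This proves (3) for $n=3$.

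Now let $n\ge4$. The cube $C=[0,1]^{n-3}$ is a self-affine $\Z^{n-3}$-tile for the matrix $5I_{n-3}$ with the digit set $\{0,\dots,4\}^{n-3}$. It is also one for the matrix $B_{n-3}$ with the two digits $0$ and $(1,0,\dots,0)$. Taking products of digit sets, we see that the sets $X_K\times C$ are self-affine $\Z^n$-tiles for $5I_n$ if $m=5$, and for $\diag(3,3,5)\oplus B_{n-3}$ if $m=3$. The product of a tame ball and a cube is a tame ball. Moreover, $\kappa(X_K\times C)=\kappa(X_K)$, and each face neighbor $\alpha$ of $X_K$ yields the face neighbor $(\alpha,0)$ of $X_K\times C$. So (1), (2), and (3) carry over to these products. \qed

\subsection{Proof of Theorem~\ref{thm:genus}}\label{sec:proof2}
Take $m=5$ for $M=5I_3$ and $m=3$ for $M=\diag(3,3,5)$. Choose $K$ with $m^{2K-2}\ge g$, and let $t=2\cdot5^{K-1}$. Then $T_t$ is a self-affine $\Z^3$-tile by Lemma~\ref{lem:tiling}, and $t$ is regular by Lemma~\ref{lem:size}. Propositions~\ref{prop:reduce} and~\ref{prop:loops} show that $T_t$ is a tamely embedded handlebody of genus at least $m^{2K-2}$. \qed

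\end{document}
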